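\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Y}{\mathbf Y}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathbf D}
\newcommand{\I}{\mathbf I}
\newcommand{\N}{\mathbf N}
\newcommand{\M}{\mathbf M}
\newcommand{\x}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hp}{\hat\psi}
\newcommand{\mspe}{\mathit{mspe}}
\newcommand{\MSPE}{\mathit{MSPE}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large #1}\end{center}}
\newcommand{\res}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}\par\nopagebreak}

\begin{document}

\begin{center}
{\bf\large Nearly Unbiased MSPE Estimation Under a Semi-Parametric Fay--Herriot Model:\\
Which Moments Must Exist and Which Must Be Known}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

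\sect{ABSTRACT}

Chen, Lahiri and Rao obtained second-order unbiased estimators of the mean squared prediction error (MSPE) of the empirical best linear unbiased predictor (EBLUP) in a Fay--Herriot model without normality. They require $8+\delta$ moments of the random effects and a known sampling kurtosis in every area. We determine how far these requirements can be reduced. For both the Prasad--Rao and the Fay--Herriot moment methods, we construct a consistent, second-order unbiased MSPE estimator that uses only the sampling kurtosis of the target area. For the random effects and all other sampling errors it needs only second moments. We also show that the existing estimator for the Prasad--Rao method is second-order unbiased under every random effects distribution with finite variance. When only linear relations among the sampling kurtoses are known, we give a necessary and sufficient condition for second-order unbiased estimation to be possible. It is impossible if nothing is known, and a common unknown kurtosis suffices exactly when the sampling variances are not all equal. Finally, we find the optimal order of the bias when a given number of sampling moments is known. Under finite fourth moments the second-order results for the new estimator also cover REML.

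\medskip
\noindent{\it Some key words:} Cumulant expansion; Heavy tails; Identifiability; Small area estimation; Stein's identity.

\sect{1. INTRODUCTION}

The model of Fay and Herriot (1979) links a direct survey estimator $Y_j$ of the $j$th small area mean $\theta_j$ to a vector $\x_j$ of $p$ covariates through $Y_j=\theta_j+e_j$ and $\theta_j=\x_j'\boldsymbol\beta+v_j$, $j=1,\dots,m$. The variances $D_j$ of the sampling errors $e_j$ are treated as known, while the variance $\psi$ of the random effects $v_j$ is estimated. The resulting EBLUP is usually reported with an estimate of its MSPE; see Rao and Molina (2015). An MSPE estimator is called second-order unbiased, or nearly unbiased, if its bias is $o(m^{-1})$.

Under normality, such estimators were given by Prasad and Rao (1990) for their moment estimator of $\psi$, by Datta and Lahiri (2000) and Das, Jiang and Rao (2004) for likelihood methods, and by Datta, Rao and Smith (2005) for the Fay--Herriot moment method. Lahiri and Rao (1995) proved that the Prasad--Rao estimator tolerates non-normal random effects with $8+\delta$ moments, provided the sampling errors are normal. Chen, Lahiri and Rao (2025), hereafter CLR, allowed non-normal sampling errors as well. They keep the $8+\delta$ moments and assume that every sampling kurtosis is known. For the Fay--Herriot method they must also estimate the kurtosis of the random effects. The review by Rao and Rao (2026) describes this work and points out that sampling kurtoses are difficult to obtain. In related work, Kubokawa et al.\ (2021) derived the bias and variance of a class of variance component estimators without normality. Hall and Maiti (2006) treated a unit-level model, in which replication within areas identifies the fourth moments.

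This leaves two questions. How many moments must exist, and how much must be known about the sampling errors? We give the following answers.
\begin{itemize}
\item The MSPE approximation of CLR needs only the four moments that appear in it (Result~1).
\item Nearly unbiased estimation needs no moment of the random effects beyond the second. Of the sampling kurtoses it needs only that of the target area, and an unbiased estimate of the corresponding cumulant will do, however noisy (Results 2 and 3).
\item The Lahiri--Rao theorem, and the CLR theorem for the Prasad--Rao method, hold for all random effects distributions with finite variance (Result 4).
\item Some information on the sampling kurtoses is indispensable. We characterize the linear information that suffices, and find the smallest bias attainable when only bounds are known (Result 5).
\item Knowledge of $q$ sampling moments, $q$ even, permits a bias of order $m^{-q/2}$ if enough moments exist, and no smaller order (Result 6).
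\end{itemize}

Our starting point is the risk identity of Stein (1981), which Rivest and Belmonte (2000) applied to small areas with normal sampling errors. The resulting estimator is unstable for a single area, and Rao, Rubin-Bleuer and Estevao (2018) stabilized it by accepting some design bias. Fathi et al.\ (2022) bounded the bias of Stein's risk estimate for a whole mean vector under non-normal noise. We use instead the cumulant expansion of the identity (Barbour, 1986). We remove the instability by subtracting a statistic with mean exactly zero, obtained by the familiar device of sample splitting.

Section 2 gives the model and conditions. Section 3 contains two approximations to the MSPE and Section 4 the estimators. Section 5 treats unknown kurtoses and lower bounds, and Section 6 discusses limitations. All proofs are in the Appendix.

\sect{2. A SEMI-PARAMETRIC FAY--HERRIOT MODEL AND EBLUP}

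The model is
\begin{equation}\label{model}
Y_j=\x_j'\boldsymbol\beta+u_j,\qquad u_j=v_j+e_j,\qquad j=1,\dots,m,
\end{equation}
where the $v_j$ and $e_j$ are mutually independent with mean zero, $var(v_j)=\psi>0$ and $var(e_j)=D_j$. Put $s_j=\psi+D_j$. When $Ee_j^4<\infty$, we write $\kappa_{ej}=Ee_j^4/D_j^2-3$ for the kurtosis of $e_j$ and
$$\lambda_j=D_j^2\kappa_{ej}$$
for its fourth cumulant. The target area $i$ and the dimension $p$ are fixed as $m\to\infty$. Except in Result 6, the distribution of each $v_j$ and $e_j$ does not change with $m$.

Let $\X$ be the $m\times p$ design matrix, of rank $p$, with leverages $h_{jj}$. Put $\D=diag(D_j)$ and $n=m-p$. Take an $m\times n$ matrix $\N$ with $\N'\N=\I$ and $\N'\X=\mathbf 0$, and define
$$\Q_k=\Q_k(t)=\N(t\I+\N'\D\N)^{-k}\N',\qquad t\ge0,\quad k=-1,0,1,\dots$$
Thus $\Q_0$ is the least squares residual projection, $\Q_k=\Q_1^k$ for $k\geq1$, and, with $\boldsymbol\Sigma=t\I+\D$,
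$$\Q_1=\boldsymbol\Sigma^{-1}-\boldsymbol\Sigma^{-1}\X(\X'\boldsymbol\Sigma^{-1}\X)^{-1}\X'\boldsymbol\Sigma^{-1}.$$
The best linear unbiased predictor computed with variance component $t$ is $\hat\theta_i(t)=Y_i-D_i(\Q_1\Y)_i$. The EBLUP is $\hat\theta_i=\hat\theta_i(\hp)$, and $\MSPE_i=E(\hat\theta_i-\theta_i)^2$.

Three estimators $\hp$ arise from the equation
\begin{equation}\label{ee}
G(t)=n^{-1}\{\Y'\Q_a\Y-\tr\Q_{a-1}\}=0 .
\end{equation}
The choice $a=0$ gives the Prasad--Rao (PR) method and $a=1$ gives the Fay--Herriot (FH) method. In these cases $G$ is decreasing, and $\hp$ is its root if $G(0)>0$ and zero otherwise. The choice $a=2$ gives REML, for which $\hp$ is the smallest maximizer of the normal restricted likelihood on $[0,\infty)$. We use the notation
$$g_{1i}(t)=\frac{tD_i}{t+D_i},\qquad g_{2i}(t)=\frac{D_i^2\,\x_i'(\X'\boldsymbol\Sigma^{-1}\X)^{-1}\x_i}{(t+D_i)^2},\qquad w_j(t)=\frac{(t+D_j)^{-a}}{\sum_l(t+D_l)^{-a}},$$
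and write $w_j=w_j(\psi)$. Note that $g_{1i}+g_{2i}=D_i-D_i^2(\Q_1)_{ii}$.

The regularity conditions are as follows.
\begin{description}
\item[(r.1)] $0<D_L\le D_j\le D_U<\infty$ for all $j$.
\item[(r.2)] $\max_jh_{jj}=O(m^{-1})$.
\item[(r.3)] The family $\{v_j^2,e_j^2:j\ge1\}$ is uniformly integrable.
\item[(r.4)] The family $\{v_j^4,e_j^4:j\ge1\}$ is uniformly integrable.
\end{description}
The first two are those of CLR. If the $v_j$ are identically distributed and the $e_j/\sqrt{D_j}$ are identically distributed, then (r.3) says only that the variances in (\ref{model}) exist. By the {\it basic conditions} we mean (r.1)--(r.3) for the PR and FH methods, and (r.1), (r.2) and (r.4) for REML.

\sect{3. APPROXIMATION TO MSPE}

We first reduce the moment condition in Result 1 of CLR and extend that result to REML.

\res{Result 1:} Assume (r.1), (r.2) and (r.4), and let the $v_j$ have a common kurtosis $\kappa_v$. For each of the three methods,
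\begin{align*}
\text{(i)}\quad&E\{\hat\theta_i-\hat\theta_i(\psi)\}^2=g_{3i}+o(m^{-1}),&g_{3i}&=\frac{D_i^2}{s_i^3}\sum_jw_j^2(2s_j^2+\psi^2\kappa_v+\lambda_j),\\
\text{(ii)}\quad&E\{\hat\theta_i-\hat\theta_i(\psi)\}\{\hat\theta_i(\psi)-\theta_i\}=g_{4i}+o(m^{-1}),&g_{4i}&=\frac{\psi D_i^2w_i}{s_i^3}(D_i\kappa_{ei}-\psi\kappa_v).
\end{align*}
Hence $\MSPE_i=g_{1i}(\psi)+g_{2i}(\psi)+g_{3i}+2g_{4i}+o(m^{-1})$.

\medskip
The order of the moment condition cannot be lowered, since $g_{3i}$ and $g_{4i}$ are undefined without fourth moments. To estimate the MSPE, however, we do not need an expansion about $\psi$. It is enough to express the MSPE as the expectation of a statistic. Define
$$U_i(t)=(\Q_1\Y)_i^2-(\Q_1)_{ii},\qquad \gamma_i(t)=\frac{2D_iw_i(t)}{(t+D_i)^2}.$$
For each fixed $t$, $\gamma_i(t)$ is of exact order $m^{-1}$.

\res{Result 2:} Under the basic conditions and $Ee_i^4<\infty$,
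\begin{equation}\label{rep}
\MSPE_i=E\{g_{1i}(\hp)+g_{2i}(\hp)+D_i^2U_i(\hp)\}+\gamma_i(\psi)(2D_is_i+\lambda_i)+o(m^{-1}).
\end{equation}

The expectation in (\ref{rep}) depends only on the distribution of $\Y$. So, to second order, the way in which $u_j$ divides into random effect and sampling error matters only through the single number $\lambda_i$. This fact underlies both the estimators of Section 4 and the impossibility statement in Result 5.

\sect{4. NEARLY UNBIASED ESTIMATOR OF MSPE}

The statistic $U_i(\hp)$ has fluctuations of order one, so it cannot be used as it stands. We cancel them as follows. Divide the areas other than $i$ into two sets $S_1$ and $S_2$, without reference to $\Y$. We require the split to be {\it balanced}: for each $t\ge0$, the sum $\sum_{j\in S_1}w_j(t)$ and all eigenvalues of
$$\Big\{\sum_j\x_j\x_j'/(t+D_j)\Big\}^{-1}\sum_{j\in S_1}\x_j\x_j'/(t+D_j)$$
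tend to $1/2$. Tossing a fair coin for each area gives a balanced split almost surely, by Hoeffding's inequality, the Borel--Cantelli lemma and equicontinuity in $t$. We regard the split as fixed.

For $k=1,2$, let $\hp_k$ be the estimator of $\psi$ computed from $S_k$ alone, and let $U_i^{(k)}(t)$ be the value of
\begin{equation}\label{Uk}
U_i(t)-(\Q_2)_{ii}\,\frac{\Y'\Q_a\Y-\tr\Q_{a-1}}{\tr\Q_a}
\end{equation}
computed from the areas $S_k\cup\{i\}$. For fixed $t$, both terms in (\ref{Uk}) have expectation $(\psi-t)(\Q_2)_{ii}$. By independence of the two halves,
$$V_i=\tfrac12\{U_i^{(1)}(\hp_2)+U_i^{(2)}(\hp_1)\}\qquad\text{satisfies}\qquad EV_i=0 .$$
The proposed estimator is
\begin{equation}\label{new}
\mspe_i=g_{1i}(\hp)+g_{2i}(\hp)+\gamma_i(\hp)\{2D_i(\hp+D_i)+\hat\lambda_i\}+D_i^2\{U_i(\hp)-V_i\},
\end{equation}
where $\hat\lambda_i=D_i^2\kappa_{ei}$ if the kurtosis of area $i$ is known. More generally, $\hat\lambda_i$ may be any statistic that is uniformly integrable in $m$ and satisfies $E\hat\lambda_i\to\lambda_i$. It need not be consistent or independent of $\Y$. The EBLUP itself is still computed from all the data.

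\res{Result 3:} Under the basic conditions and $Ee_i^4<\infty$,
\begin{itemize}
\item[(i)] $E(\mspe_i)-\MSPE_i=o(m^{-1})$;
\item[(ii)] $E|\mspe_i-\MSPE_i|\to0$.
\end{itemize}
If (r.4) holds, then also
\begin{itemize}
\item[(iii)] $\mspe_i=g_{1i}(\hp)+o_p(m^{-1/2})$;
\item[(iv)] $\max(\mspe_i,0)$ is second-order unbiased.
\end{itemize}

No estimate of $\kappa_v$ enters (\ref{new}), even for the FH method, and the random effects need not be identically distributed. By (iii), the new estimator has the same first-order variability as the naive estimator $g_{1i}(\hp)+g_{2i}(\hp)$.

CLR suggest smoothing estimated kurtoses across areas. Result 3 shows that second-order unbiasedness does not require this. For example, suppose that $e_i$ is the mean of $n_i\ge4$ independent and identically distributed unit-level errors. Then Fisher's fourth $k$-statistic for that area, divided by $n_i^3$, is unbiased for $\lambda_i$ and can serve as $\hat\lambda_i$.

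When all the kurtoses are known and the PR method is used, no new estimator is needed. The estimator of CLR is
\begin{equation}\label{clr}
\mspe_i^{PR}=g_{1i}(\hp)+g_{2i}(\hp)+\frac{2D_i^2}{m(\hp+D_i)^3}\Big[\frac1m\sum_j\{2(\hp+D_j)^2+\lambda_j\}+\hp D_i\kappa_{ei}\Big].
\end{equation}
It reduces to the usual Prasad--Rao estimator $g_{1i}+g_{2i}+2g_{3i}$ when all $\lambda_j$ vanish.

\res{Result 4:} Assume (r.1) and (r.2), and let $\{e_j^4\}$ be uniformly integrable. If the $v_j$ are identically distributed with finite variance, then for the PR method
$$E(\mspe_i^{PR})-\MSPE_i=o(m^{-1}).$$

For instance, Result 4 covers Student $t$ random effects with any number of degrees of freedom above two. The earlier theorems require more than eight.

\sect{5. WHAT MUST BE KNOWN ABOUT THE SAMPLING ERRORS}

Suppose now that only area-level data are available. Suppose also that our knowledge of the kurtoses consists of a family $\mathcal R$, possibly empty, of relations
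\begin{equation}\label{rel}
\sum_{j\in J}\alpha_j\lambda_j=b ,
\end{equation}
each with a known finite set $J$ and known $\alpha_j$ and $b$. We assume that $\mathcal R$ is satisfied by some bounded sequence of kurtoses with infimum above $-2$, the smallest value that a kurtosis can take. Call a model {\it admissible} if it satisfies the basic conditions, the $v_j$ are identically distributed and all $Ee_j^4$ are finite.

If one of the relations has $\sum_j\alpha_j\ne0$, scale it so that $\sum_j\alpha_j=1$. Let $\hp_J$ be the estimator of $\psi$ from the areas outside $J\cup\{i\}$. Put $\hat u_j=(\Q_0\Y)_j$ and $T(x)=\{\Lambda\sin(x/\Lambda)\}^4$ with $\Lambda=m^{1/10}$, and define
\begin{equation}\label{lam}
\tilde\lambda_i=b+\sum_{j\in J}\alpha_j\{T(\hat u_i)-T(\hat u_j)-6\hp_J(D_i-D_j)-3(D_i^2-D_j^2)\}.
\end{equation}
The function $T$ is a bounded substitute for $x^4$. The fourth moment of the random effects, which may be infinite, cancels in the differences.

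\res{Result 5:} For each of the three methods the following hold.
\begin{itemize}
\item[(i)] An estimator that is second-order unbiased in every admissible model satisfying $\mathcal R$ exists if and only if some relation in $\mathcal R$ has $\sum_j\alpha_j\ne0$. In that case (\ref{new}), with $\gamma_i(\hp)\hat\lambda_i$ replaced by $\gamma_i(\hp_J)\tilde\lambda_i$, is such an estimator, and it retains properties (ii) and (iii) of Result 3.
\item[(ii)] Suppose instead that we know only $\kappa_-\le\kappa_{ei}\le\kappa_+$, where $-2<\kappa_-<\kappa_+$. With $\hat\lambda_i=D_i^2(\kappa_-+\kappa_+)/2$, the absolute bias of (\ref{new}) is at most
\begin{equation}\label{mm}
\tfrac12D_i^2\gamma_i(\psi)(\kappa_+-\kappa_-)+o(m^{-1}).
\end{equation}
For every $\psi>0$ there are two admissible models obeying the bounds such that, for any estimator, the larger of its two absolute biases is at least (\ref{mm}).
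\end{itemize}

Three cases deserve mention.
\begin{itemize}
\item If $\mathcal R$ is empty, no nearly unbiased estimator exists, whatever the design.
\item A known kurtosis in any one area suffices for all areas. One area with a normal sampling error is an example.
\item A common unknown kurtosis gives the relations $D_1^{-2}\lambda_1-D_j^{-2}\lambda_j=0$. Nearly unbiased estimation is then possible if and only if the $D_j$ are not all equal.
\end{itemize}
The simulations of CLR use a common kurtosis. Its value therefore need not be supplied in their unbalanced design, but must be in their balanced design.

We next ask how small the bias can be made. Let $q\ge2$ be even, and suppose that the cumulants $K_2,\dots,K_q$ of $e_i$ are known. Let $f^{(l)}$ be the $l$th partial derivative of $f=\hat\theta_i-Y_i$ with respect to $Y_i$, with $\hp$ held constant when it is zero. These derivatives are given explicitly by the recursion (\ref{rec}) below. Define
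\begin{equation}\label{high}
\mspe_i^{[q]}=D_i+f^2+2\sum_{l=1}^{q-1}\frac{K_{l+1}}{l!}f^{(l)}-D_i^2V_i .
\end{equation}

\res{Result 6:} Consider the PR or FH method under (r.1) and (r.2). Let $r>q$ be real, and put $\rho=\{\min(r,q+2)-2\}/2$.
\begin{itemize}
\item[(i)] Under (r.3) and $E|e_i|^r<\infty$, we have $E|\mspe_i^{[q]}-\MSPE_i|\to0$ and
$$|E(\mspe_i^{[q]})-\MSPE_i|\le Cm^{-\rho}.$$
The constant $C$ depends on the distributions only through $\psi$, $E|e_i|^r$ and the modulus of uniform integrability in (r.3).
\item[(ii)] Fix a sufficiently large $\psi$. There are $c>0$ and $C<\infty$ such that, for every large $m$, there are two models with the following properties. In each, the $v_j$ are identically distributed and all $E|v_j|^r$ and $E|e_j|^r$ are at most $C$. The models give the same distribution of $\Y$ and the same first $q$ moments of every $e_j$. Their values of $\MSPE_i$ differ by at least $cm^{-\rho}$.
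\end{itemize}

Thus $m^{-\rho}$ is the minimax order of the bias, and knowing the first $q$ sampling moments in all the other areas does not improve it. With $q=2$, the order is $m^{-1}$ for $r\ge4$ and strictly worse for $r<4$. With $q=4$ and $r\geq6$, the skewness and kurtosis of the target area give a bias of the optimal order $m^{-2}$.

\sect{6. DISCUSSION}

The two sources of non-normality play different roles. For the moment methods, the tails of the random effects are no obstacle to nearly unbiased MSPE estimation. The fourth cumulant of the sampling error, in contrast, cannot be learned from area-level data alone, because a component of the random effect can be exchanged with a component of the sampling error without changing the distribution of $\Y$. One suitable piece of outside information removes the ambiguity.

Some limitations remain. We assume independence in (\ref{model}). CLR describe the two errors as uncorrelated, but that alone does not determine the mixed fourth moments on which the MSPE approximation depends. For REML we need fourth moments to exclude multiple roots of (\ref{ee}), and we do not know the weakest condition. Under (r.3) alone, (\ref{new}) is positive with probability tending to one, but we have not shown that truncating it at zero preserves the order of its bias. Finally, the results are asymptotic, and we report no simulations. In small samples (\ref{lam}) may be noisy, especially if $\sum_j|\alpha_j|$ is large. Averaging (\ref{new}) over several splits leaves the bias unchanged and cannot increase the average variance.

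\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\sect{APPENDIX}

Throughout, $m$ is large, $c$ and $C$ are positive constants that may change from line to line, and UI means uniformly integrable. We often use two facts. A UI sequence that tends to zero in probability tends to zero in mean. Products of independent UI variables are UI.

The statistics $\hp$ and $\hat\theta_i-Y_i$ depend on $\Y$ only through $\N'\Y$, so we take $\boldsymbol\beta=\mathbf 0$. We hold $u_j$, $j\ne i$, fixed and regard all quantities as functions of $z=Y_i$. The actual data correspond to $z=u_i$. Write $t(z)=\hp$ and $f(z)=\hat\theta_i-Y_i$. For $t\ge0$ put
$$A_k=\Y'\Q_k\Y/n,\qquad \tau_k=\tr\Q_k/n,\qquad d_k=(\Q_k)_{ii},\qquad \ell_k=\sum_{j\ne i}(\Q_k)_{ij}u_j,$$
$$B_k=(\Q_k\Y)_i/\sqrt n=(d_kz+\ell_k)/\sqrt n,\qquad W_k=A_k-\tau_{k-1}-(\psi-t)\tau_k .$$
At $z=u_i$ we have $W_k=A_k-EA_k$. Also $\partial\Q_k/\partial t=-k\Q_{k+1}$, and likewise $\partial W_k/\partial t=-kW_{k+1}$. Define
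$$L=\max_k\sup_{t\ge0}(1+t)^k|\ell_k|,\qquad W(z)=\max_k\sup_{t\ge0}(1+t)^k|W_k|,$$
where $k$ runs from $0$ to a fixed integer large enough for what follows. Both $L$ and $W(0)$ are independent of $(v_i,e_i)$. The two lemmas below hold uniformly over distributions that share a modulus of uniform integrability.

\res{Lemma 1:} Assume (r.1)--(r.3).
\begin{itemize}
\item[(a)] For $k\ge0$, $(\Q_k)_{jl}=(t+D_j)^{-k}1\{j=l\}+O\{m^{-1}(1+t)^{-k}\}$, uniformly in $j$, $l$ and $t$.
\item[(b)] $mL^2$ is UI, and $W(0)$ and $W(u_i)$ tend to zero in mean. Under (r.4), $mW(0)^2$ and $mW(u_i)^2$ are UI.
\item[(c)] For each method and every $z$,
\begin{equation}\label{basic}
|(\Q_k\Y)_i|\le\frac{C(|z|+L)}{(1+t)^k},\qquad W(z)\le W(0)+\frac{C(z^2+L^2)}m,\qquad |t(z)-\psi|\le CW(z).
\end{equation}
Under (r.4), $\hp-\psi=\sum_jw_j(u_j^2-s_j)+o_p(m^{-1/2})$.
\end{itemize}

\noindent{\it Proof.} For $k=0,1$, part (a) follows from (r.1), (r.2) and the Cauchy--Schwarz inequality. Call a family of matrices {\it regular} if its diagonal entries are $O(1)$ and its other entries are $O(m^{-1})$. A product of regular matrices is regular, and its diagonal is the product of the diagonals up to $O(m^{-1})$. This gives (a) for all $k$.

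For (b), let $\zeta_j$ be independent and centered, and let $|c_j|\le C$. Split each $\zeta_j$ into a bounded centered part and a part of small norm. This shows that $m^{-1}\sum c_j\zeta_j\to0$ in mean if the $\zeta_j$ are UI, and that $m^{-1}(\sum c_j\zeta_j)^2$ is UI if the $\zeta_j^2$ are UI. Both statements are uniform in the $c_j$.

For a regular symmetric $\M$, consider the linear functionals
$$\Phi(\M)=\sum_{j\ne i}M_{ij}u_j\qquad\text{and}\qquad\Phi(\M)=n^{-1}(\bu'\M\bu-E\bu'\M\bu).$$
For the first, $m\Phi^2$ is UI. In the second, the off-diagonal terms contribute a variable with second moment $O(m^{-2})$. Hence $\Phi\to0$ in mean, and $m\Phi^2$ is UI under (r.4).

Now let $\M(t)=(1+t)^k\Q_k$. Its derivative is $\dot\M(t)=k(1+t)^{k-1}\Q_{k+1}(\D-\I)\Q_0$, so $(1+t)^2\dot\M(t)$ is regular uniformly in $t$. We have
$$\sup_t|\Phi(\M(t))|\le|\Phi(\M(0))|+\int_0^\infty|\Phi((1+t)^2\dot\M(t))|\,\frac{dt}{(1+t)^2}.$$
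Averages of a UI family are UI, so Jensen's inequality gives (b). For $W(0)$ the same argument applies with $u_i$ replaced by zero, which changes the centering by $O(m^{-1})$.

The first two bounds in (\ref{basic}) follow from (a). For the third, note that
\begin{equation}\label{GW}
G(t)=W_a+(\psi-t)\tau_a,\qquad \tau_a\ge c(1+t)^{-a}.
\end{equation}
Thus every root of $G$ satisfies $t-\psi=W_a/\tau_a$ and lies within $CW(z)$ of $\psi$. A positive estimate is a root. If the estimate is zero, then $G(0)\le0$, and so $\psi\le CW(z)$. Under (r.4), $W(u_i)=O_p(m^{-1/2})$, and therefore $\hp-\psi=W_a(\psi)/\tau_a(\psi)+O_p(m^{-1})$. Part (a) turns this into the stated expansion. \hfill$\square$

\res{Lemma 2:} Assume the basic conditions. There are $\epsilon_0>0$ and an event $\Omega$, determined by $(u_j)_{j\ne i}$, with the following properties. Let $\mathcal I=\mathbb R$ if $a\le1$, and $\mathcal I=\{|z|\le2\epsilon_0\sqrt m\}$ if $a=2$.
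\begin{itemize}
\item[(a)] $P(\Omega^c)\le Ce^{-cm}$ if $a\le1$. If $a=2$, then $P(\Omega^c)=o(m^{-1})$ and $L\le1$ on $\Omega$.
\item[(b)] On $\Omega$, the function $t(z)$ is positive and smooth on $\mathcal I$. There, with $d_1$ evaluated at $t(z)$,
\begin{gather*}
|t'|\le C(|z|+L)/m,\qquad |f'+D_id_1|\le C(z^2+L^2)/m,\\
|f^{(l)}|\le Cm^{(1-l)/2}\quad(l\ge1),\qquad |f^{(l)}|\le Cm^{-l/2}(|z|+L)\quad(l\text{ even}).
\end{gather*}
If $a\le1$, these bounds hold wherever $t(z)>0$, whether or not $\Omega$ occurs.
\item[(c)] Put $\gamma=\gamma_i(\psi)$. Uniformly for $z$ in bounded sets, each of
$$t'-2w_iz,\qquad f'+D_id_1-\gamma z^2,\qquad f''-3\gamma z,\qquad f'''-3\gamma$$
is $o_p(m^{-1})$.
\end{itemize}

\noindent{\it Proof.} Let $a\le1$. At $t=0$ we have $\Y'\Q_a\Y=\min_{\mathbf b}\sum_jD_j^{-a}(Y_j-\x_j'\mathbf b)^2$ and $\tr\Q_{a-1}\le\sum_jD_j^{1-a}$. So $G(0)>0$ for all $z$ on the event
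$$\Omega=\Big\{\min_{\mathbf b}\sum_{j\ne i}D_j^{-a}(u_j-\x_j'\mathbf b)^2>\sum_jD_j^{1-a}\Big\}.$$
Reparametrize so that $\sum_jD_j^{-a}\x_j\x_j'=\I$. Then $\|\x_j\|^2\le C/m$. Given $\epsilon>0$, choose $M\geq1$ with $E(u_j^2;|u_j|>M)\le\epsilon$ for all $j$, and let $S=\{j\ne i:|u_j|\le M\}$. By Hoeffding's inequality, outside an event of exponentially small probability,
$$|S|\ge(1-2\epsilon)m,\qquad \sum_SD_j^{-a}u_j^2\ge\sum_jD_j^{-a}s_j-C\epsilon m,\qquad \Big\|\sum_SD_j^{-a}u_j\x_j\Big\|\le C\epsilon\sqrt m .$$
For small $\epsilon$ the first inequality gives $\sum_SD_j^{-a}\x_j\x_j'\ge\I/2$. The minimum in the definition of $\Omega$ is then at least $\sum_jD_j^{-a}s_j-C\epsilon m$. Since $\psi>0$, this proves (a) for $a\le1$. We take $\epsilon_0=1$ in this case.

For any of the methods, put
\begin{equation}\label{H}
H=-\partial G/\partial t=aA_{a+1}-(a-1)\tau_a=\tau_a+aW_{a+1}+a(\psi-t)\tau_{a+1}.
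\end{equation}
For $a=2$, let $\Omega=\{W(0)\le\epsilon,\ L\le1\}$, where $\epsilon$ is small. Then (a) follows from Lemma 1(b). For small $\epsilon_0$, (\ref{basic}) gives $W(z)\le2\epsilon$ on $\Omega$ for $z\in\mathcal I$. The estimate and all roots of $G$ then lie within $C\epsilon$ of $\psi$, and $H\ge c$ on that interval by (\ref{H}). So the estimate is the unique root.

At a positive root, $A_a=\tau_{a-1}$. The eigenvalues of $\N'\D\N$ lie in $[D_L,D_U]$, so $A_k\asymp(1+t)^{1-k}$ for all $k$. Hence $H\asymp(1+t)^{-a}$ for $a\le1$, and the same holds for $a=2$ in the situation just described. The implicit function theorem shows that $t(z)$ is smooth. With $\partial=\sqrt n\,d/dz$ and all quantities evaluated at $t(z)$,
\begin{equation}\label{rec}
\begin{gathered}
\partial t=2B_a/H,\qquad \partial A_k=2B_k-kA_{k+1}\partial t,\qquad \partial B_k=d_k-kB_{k+1}\partial t,\\
\partial d_k=-kd_{k+1}\partial t,\qquad\partial\tau_k=-k\tau_{k+1}\partial t,\qquad f^{(l)}=-D_in^{(1-l)/2}P_l,\quad P_l=\partial^lB_1 .
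\end{gathered}
\end{equation}
Thus $P_l$ is a polynomial in the $A_k,B_k,d_k,\tau_k$ and $1/H$, with coefficients depending only on $a$ and $l$.

Give these variables the weights $1-k$, $\frac12-k$, $-k$, $-k$ and $a$, respectively. Each variable is bounded by a constant times $(1+t)$ raised to its weight; for $B_k$, use $B_k^2\le A_kd_k$. By (\ref{rec}), $\partial$ lowers the weight by $\frac12$ and reverses the parity of the total degree in the $B_k$. So $P_l$ is homogeneous of weight $-(l+1)/2$, and hence bounded. For even $l$, every monomial of $P_l$ contains a factor $B_k$, and $|B_k|\le C(1+t)^{-k}(|z|+L)/\sqrt n$. This proves the last two bounds in (b).

Writing $O(B^j)$ for monomials of degree at least $j$ in the $B_k$, we compute
$$P_1=d_1-\frac{2B_2B_a}H,\qquad P_2=-\frac{4d_2B_a+2d_aB_2}H+O(B^3),\qquad P_3=-\frac{6d_2d_a}H+O(B^2).$$
The formulas for $\partial t$ and $P_1$ give the first two bounds in (b). For bounded $z$, Lemma 1 and (\ref{H}) show that each of
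$$t(z)-\psi,\qquad d_k-s_i^{-k},\qquad \sqrt nB_k-zs_i^{-k},\qquad H-n^{-1}\sum_js_j^{-a}$$
is uniformly $o_p(1)$. Substitution gives (c). \hfill$\square$

\pf{Proof of Result 1}

Put $\Delta=\hat\theta_i-\hat\theta_i(\psi)=D_i\int_\psi^{\hp}(\Q_2\Y)_i\,dt$. By (\ref{basic}), $|\Delta|\le C\min\{1,W(u_i)\}(|u_i|+L)$, and therefore
$$m\Delta^2\le C\{mW(0)^2u_i^2+u_i^2(u_i^2+L^2)+mL^2\}.$$
The right side is UI. Lemma 1 gives $\Delta=D_is_i^{-2}u_iS+o_p(m^{-1/2})$, where $S=\sum_{j\ne i}w_j(u_j^2-s_j)$ is independent of $u_i$ and $mS^2$ is UI. Hence $E\Delta^2=D_i^2s_i^{-3}ES^2+o(m^{-1})$, which is (i).

For (ii), write $\hat\theta_i(\psi)-\theta_i=\varepsilon-D_i\ell_1(\psi)$, where $\varepsilon=e_i-D_id_1(\psi)u_i$. Let $t_0=t(0)$, and split $\Delta$ into $\Delta_0=\hat\theta_i(t_0)-\hat\theta_i(\psi)$ and $\Delta_1=\hat\theta_i(\hp)-\hat\theta_i(t_0)$. Since $t_0$ is independent of $(v_i,e_i)$,
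$$E[\Delta_0\{\varepsilon-D_i\ell_1(\psi)\}]=-D_iE\{d_1(t_0)-d_1(\psi)\}E(u_i\varepsilon)+D_i^2E[\{\ell_1(t_0)-\ell_1(\psi)\}\ell_1(\psi)].$$
Here $E(u_i\varepsilon)=O(m^{-1})$, $t_0\to\psi$ in probability, and $mL^2$ is UI. So both terms are $o(m^{-1})$.

Let $\Gamma=\Omega\cap\{L\le1,\ |u_i|\le\epsilon_0\sqrt m\}$. The product $\Delta_1\{\varepsilon-D_i\ell_1(\psi)\}$ is bounded by $C(u_i^2+e_i^2+L^2)$. The expectation of this bound over $\Gamma^c$ is $o(m^{-1})$, by independence, Lemmas 1(b) and 2(a), and (r.4). On $\Gamma$, Lemma 2 gives $|\hp-t_0|\le C(1+u_i^2)/m$ and $\hp-t_0=w_iu_i^2+o_p(m^{-1})$. So $m$ times the product is dominated there by $C(1+u_i^4+e_i^4)$. The expectation of the product is therefore
$$D_is_i^{-2}w_i\,E\{u_i^3(e_i-D_iu_i/s_i)\}+o(m^{-1}).$$
Finally, $Eu_i^3e_i=3D_is_i+\lambda_i$ and $Eu_i^4=3s_i^2+\psi^2\kappa_v+\lambda_i$. This gives (ii). \hfill$\square$

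\pf{Proof of Result 2}

Since $\hat\theta_i-\theta_i=e_i+f(u_i)$,
\begin{equation}\label{exact}
\MSPE_i=D_i+Ef(u_i)^2+2E\{e_if(u_i)\}.
\end{equation}
We have $|f(u_i)|\le C(|u_i|+L)$, and $\Omega$ is independent of area $i$. Hence
\begin{equation}\label{off}
E\{|e_if(u_i)|;\Omega^c\}\le C[P(\Omega^c)+\{P(\Omega^c)/m\}^{1/2}]=o(m^{-1}).
\end{equation}

For REML we first multiply $f(z)$ by $\chi\{z/(\epsilon_0\sqrt m)\}$, where $\chi$ is smooth, equals one on $[-1,1]$ and vanishes outside $(-2,2)$. This changes $E(e_if)$ by at most $CE\{|e_i|(|u_i|+L);|u_i|>\epsilon_0\sqrt m\}=o(m^{-1})$. On $\Omega$ we have $|f|\le C\sqrt m$ on $\mathcal I$. By Leibniz's rule, the modified function then satisfies the bounds of Lemma 2(b) on $f'+D_id_1$, $f''$ and $f'''$ for all real $z$.

For all three methods, Taylor's formula about $v_i$ now gives
\begin{align*}
E\{e_if(u_i)-D_if'(u_i);\Omega\}={}&\tfrac12Ee_i^3\;E\{f''(v_i);\Omega\}\\
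&+E\Big[\int_0^1\{\tfrac12(1-\omega)^2e_i^4-(1-\omega)D_ie_i^2\}f'''(v_i+\omega e_i)\,d\omega;\Omega\Big].
\end{align*}
By Lemma 2(b), $m|f''(v_i)|\le C(|v_i|+L)$, $m|f'''|\le C$ and $m|f'(u_i)+D_id_1|\le C(u_i^2+L^2)$. We may therefore take expectations in Lemma 2(c). The first term on the right is $o(m^{-1})$ because $Ev_i=0$. The second is
$$3\gamma(Ee_i^4/6-D_i^2/2)+o(m^{-1})=\gamma\lambda_i/2+o(m^{-1}).$$
Also $E\{f'(u_i);\Omega\}=-D_iEd_1(\hp)+\gamma s_i+o(m^{-1})$. Consequently
$$2E\{e_if(u_i)\}=-2D_i^2Ed_1(\hp)+\gamma(2D_is_i+\lambda_i)+o(m^{-1}).$$
Insert this in (\ref{exact}), and use $f^2=D_i^2(U_i+d_1)$ and $g_{1i}+g_{2i}=D_i-D_i^2d_1$ for the original $f$. This proves (\ref{rep}). \hfill$\square$

\pf{Proof of Result 3}

Balance implies that the samples $S_k$ and $S_k\cup\{i\}$ have size of order $m$ and satisfy (r.2). So Lemma 1 applies to them. In the notation of the relevant sample,
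\begin{equation}\label{Uexp}
U_i(t)=(d_1u_i+\ell_1)^2-d_1,\qquad U_i^{(k)}(t)=(d_1u_i+\ell_1)^2-d_1-d_2(W_a/\tau_a+\psi-t).
\end{equation}
Both are bounded in absolute value by $C\{1+u_i^2+L^2+W(u_i)\}$ uniformly in $t$, and this bound is UI. In particular $V_i$ is integrable, so $EV_i=0$ as claimed in Section 4. The functions $m\gamma_i(t)$ and $m\gamma_i(t)(t+D_i)$ are bounded and Lipschitz, uniformly in $m$. Since $\hat\lambda_i$ is UI, part (i) follows from Result 2.

Let $U_*(t)=u_i^2(t+D_i)^{-2}-(t+D_i)^{-1}$. By (\ref{Uexp}), both $U_i(\hp)$ and $V_i$ tend to $U_*(\psi)$ in probability, and hence in mean. So $\mspe_i\to g_{1i}(\psi)$ in mean. Together with (i), this gives (ii).

Now assume (r.4). Up to terms that are $o_p(m^{-1/2})$,
\begin{align*}
U_i(\hp)&=U_*(\psi)+U_*'(\psi)(\hp-\psi)+2u_i\ell_1(\psi)/s_i,\\
U_i^{(1)}(\hp_2)&=U_*(\psi)+U_*'(\psi)(\hp_2-\psi)+2u_i\ell_1^{(1)}(\psi)/s_i-(\hp_1-\hp_2)/s_i^2,
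\end{align*}
where $\ell_1^{(k)}$ refers to $S_k\cup\{i\}$. The expansion of $U_i^{(2)}(\hp_1)$ is symmetric, so the last terms cancel in $V_i$. By balance, the coefficients of $u_j$ in $\ell_1$ and in $(\ell_1^{(1)}+\ell_1^{(2)})/2$ differ by $o(m^{-1})$, uniformly in $j$. The same is true of the coefficients of $u_j^2-s_j$, $j\neq i$, in the expansions of $\hp$ and $(\hp_1+\hp_2)/2$. Hence $U_i(\hp)-V_i=o_p(m^{-1/2})$, which proves (iii).

For (iv), let $\bar L$ be the sum of the variables $L$ for the three samples containing area $i$. Let $\bar W$ be the sum of their variables $W(0)$, plus $|\hp_1-\psi|+|\hp_2-\psi|$. Both sums are independent of $u_i$. By (\ref{basic}) and (\ref{Uexp}), $|\mspe_i-g_{1i}(\psi)|\le X_1+X_2$, where
$$X_1=C\{(1+u_i^2)\bar W+|u_i|\bar L\},\qquad X_2=C\{(1+u_i^4+|\hat\lambda_i|)/m+(1+u_i^2)\bar L^2\}.$$
The variables $mX_1^2$ and $mX_2$ are UI. With $c=g_{1i}(\psi)/2$, the negative part of $\mspe_i$ therefore has mean at most
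$$c^{-1}E(X_1^2;X_1>c)+E(X_2;X_2>c)=o(m^{-1}).\eqno\square$$

\pf{Proof of Result 4}

Put $\sigma_j=2s_j^2+\lambda_j$ and $\bar\sigma=m^{-1}\sum_j\sigma_j$. We shall show that
\begin{equation}\label{EU}
EU_i(\hp)=-\frac{2(\sigma_i-\bar\sigma)}{ms_i^3}+o(m^{-1}).
\end{equation}
Since $\gamma_i(\psi)=2D_i/(ms_i^2)$, Result 2 then gives
$$\MSPE_i=E\{g_{1i}(\hp)+g_{2i}(\hp)\}+\frac{2D_i^2}{ms_i^3}(\bar\sigma+\psi D_i\kappa_{ei})+o(m^{-1}).$$
This is the assertion, because $m$ times the last term of (\ref{clr}) is a bounded Lipschitz function of $\hp$.

{\it Step 1: removing the linear terms.} Let $\xi_j=u_j^2-D_j$. The identity $\Q_1=\Q_1\boldsymbol\Sigma\Q_1$ yields
$$U_i(t)=d_1^2(\xi_i-t)+2u_id_1\ell_1+\Big\{\ell_1^2-\sum_{j\ne i}(\Q_1)_{ij}^2(t+D_j)\Big\}.$$
The term in braces has mean zero at $t=\psi$. It is bounded by $C(L^2+m^{-1})$, and it changes by $o_p(m^{-1})$ when $\psi$ is replaced by $\hp$. So at $\hp$ its mean is $o(m^{-1})$.

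The middle term has mean zero at $t=t(0)$. The explicit form of the PR estimator gives $|\hp-t(0)|\le C(u_i^2+|u_i|L)/m$. At $\hp$, the mean of the middle term is therefore bounded in absolute value by
$$C\,EL\;E\{|u_i|\min(1,u_i^2/m)\}+C\,Eu_i^2\,EL^2/m=o(m^{-1}).$$
Here $\sqrt m\,|u_i|\min(1,u_i^2/m)$ is at most $u_i^2$ and tends to zero, so dominated convergence applies.

Extend $\varphi=d_1^2$ to a twice continuously differentiable function on $\mathbb R$ with $|\varphi^{(l)}(t)|\le C(1+|t|)^{-2-l}$ for $l\le2$, uniformly in $m$. Put $F(t)=\varphi(t)(\xi_i-t)$, and let $\tilde t$ be the untruncated PR estimator. We have $\tilde t=\hp$ on $\Omega$, and $|F|\le C(1+u_i^2)$. So $EU_i(\hp)=EF(\tilde t)+o(m^{-1})$.

{\it Step 2: replacing $\tilde t$ by $\bar\xi=m^{-1}\sum_j\xi_j$.} The variable
$$Z=n(\tilde t-\bar\xi)=p\bar\xi-\bu'(\I-\Q_0)\bu+\tr\{(\I-\Q_0)\D\}$$
has mean zero. Let $Z_0$ be its value when $u_i$ is replaced by zero. Then $EZ_0=O(m^{-1})$ and $|Z-Z_0|\le C(u_i^2/m+|u_i|L)$. Moreover $Z_0$ is UI, since $\bu'(\I-\Q_0)\bu$ is a sum of $p$ squared linear forms with coefficients $O(m^{-1/2})$.

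We have $\bar\xi\ge u_i^2/m-D_U$ and $\tilde t\ge(d_0u_i+\ell_0)^2/n-D_U$. So every $t$ between $\bar\xi$ and $\tilde t$ satisfies $u_i^2/m\le C(1+|t|+L^2)$. Since $|F'(t)|\le C\{1+u_i^2(1+|t|)^{-3}\}$, it follows that
$$n|F(\tilde t)-F(\bar\xi)|\le C(1+u_i^2)(1+|Z_0|+mL^2),$$
which is UI. Also $n\{F(\tilde t)-F(\bar\xi)\}=Z_0F'(\psi)+o_p(1)$, and $E\{Z_0F'(\psi)\}\to0$ by independence. Therefore
\begin{equation}\label{pair}
EU_i(\hp)=EF(\bar\xi)+o(m^{-1})=\frac1m\sum_{j\ne i}E\{(\xi_i-\xi_j)\varphi(\bar\xi)\}+o(m^{-1}).
\end{equation}

{\it Step 3: exchanging two random effects.} Write $\xi_j=v_j^2+\eta_j$, where $\eta_j=2v_je_j+e_j^2-D_j$. Then $E(\eta_j\mid v_j)=0$, the $\eta_j^2$ are UI, and $E\eta_j^2=\sigma_j-2\psi^2$. Fix $j\ne i$, and put $\eta=\eta_i+\eta_j$ and $R=\bar\xi-\eta/m$. The variable $R$ does not involve $e_i$ or $e_j$, and it is symmetric in $v_i$ and $v_j$.

Expand $(v_i^2-v_j^2)\varphi(R+\eta/m)$ about $R$. The term of order zero has mean zero by symmetry. The term of order one has mean zero by conditioning. The remainder is
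$$m^{-2}(v_i^2-v_j^2)\eta^2\int_0^1(1-\omega)\varphi''(R+\omega\eta/m)\,d\omega .$$
Now $R+\omega\eta/m=(1-\omega)R+\omega\bar\xi\ge(1-\omega)(v_i^2+v_j^2)/m-D_U$. So the remainder is bounded by $Cm^{-1}\eta^2\min\{1,(v_i^2+v_j^2)/m\}$. Its mean is $o(m^{-1})$, uniformly in $j$.

Finally, $E\{(\eta_i-\eta_j)\varphi(R)\}=0$, and so
$$E\{(\eta_i-\eta_j)\varphi(\bar\xi)\}=\frac1mE\Big\{(\eta_i^2-\eta_j^2)\int_0^1\varphi'(R+\omega\eta/m)\,d\omega\Big\}=\frac{\varphi'(\psi)(\sigma_i-\sigma_j)}m+o(m^{-1}),$$
again uniformly in $j$. Since $\varphi'(\psi)\to-2s_i^{-3}$, (\ref{pair}) gives (\ref{EU}). \hfill$\square$

\pf{Proof of Result 5}

{\it Sufficiency.} For $l\le4$ we have $|T^{(l)}(x)|\le C|x|^{4-l}$, and $T^{(l)}$ converges pointwise to the $l$th derivative of $x^4$. Let $v$ have the common distribution of the random effects. Taylor's formula gives
$$ET(u_j)=ET(v)+\tfrac12D_jET''(v)+\tfrac16Ee_j^3\,ET'''(v)+E\int_0^1\tfrac16(1-\omega)^3e_j^4\,T''''(v_j+\omega e_j)\,d\omega .$$
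By dominated convergence, which requires only $Ev^2<\infty$,
$$ET(u_j)=ET(v)+6\psi D_j+3D_j^2+\lambda_j+o(1).$$
The term $ET(v)$ cancels in the differences in (\ref{lam}).

Next, $|T'|\le4\Lambda^3$ and $E|\hat u_j-u_j|=O(m^{-1/2})$. So replacing each $\hat u_j$ by $u_j$ changes $\tilde\lambda_i$ by $O(m^{-1/5})$ in mean. The estimator $\hp_J$ is independent of the $u_j$ with $j\in J\cup\{i\}$, and $E|\hp_J-\psi|\to0$ by Lemma 1. Hence
$$mE\{\gamma_i(\hp_J)\tilde\lambda_i\}=m\gamma_i(\psi)\Big\{b+\sum_{j\in J}\alpha_j(\lambda_i-\lambda_j)\Big\}+o(1)=m\gamma_i(\psi)\lambda_i+o(1).$$
This gives second-order unbiasedness as in Result 3. The other two properties persist because $E|\gamma_i(\hp_J)\tilde\lambda_i|=O(\Lambda^4/m)=o(m^{-1/2})$.

{\it Necessity.} Let $\lambda_j^0$ be cumulants that satisfy $\mathcal R$ and whose kurtoses are bounded with infimum above $-2$. Choose $0<\epsilon<\min(\psi,D_L)$ so small that $\lambda_j^0\ge-2(D_j-\epsilon)^2$ for all $j$, and fix $d>0$. A symmetric distribution on at most three points can have any positive variance and any kurtosis of at least $-2$. So we can take independent centered variables as follows:
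\begin{itemize}
\item $v_j^0\sim N(0,\psi-\epsilon)$ and $y_j^*\sim N(0,\epsilon)$;
\item uniformly bounded $e_j^0$ with variance $D_j-\epsilon$ and fourth cumulant $\lambda_j^0$;
\item bounded, identically distributed $y_j$ with variance $\epsilon$ and fourth cumulant $d$.
\end{itemize}
Consider the two models
$$v_j=v_j^0+y_j,\quad e_j=e_j^0+y_j^*\qquad\text{and}\qquad v_j=v_j^0+y_j^*,\quad e_j=e_j^0+y_j .$$
Both are admissible, and they give the same distribution of $\Y$. Their sampling cumulants are $\lambda_j^0$ and $\lambda_j^0+d$. If every relation has $\sum_j\alpha_j=0$, both models satisfy $\mathcal R$. By Result 2, their MSPEs differ by $\gamma_i(\psi)d+o(m^{-1})$. Any estimator has the same expectation in both. So one of its two absolute biases is at least $\gamma_i(\psi)d/2+o(m^{-1})$. This completes (i).

For (ii), the upper bound follows from Result 2 and $EV_i=0$. For the lower bound, use the same two models with $\lambda_j^0=D_j^2\kappa_-$ and $d=D_i^2(\kappa_+-\kappa_-)$. \hfill$\square$

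\pf{Proof of Result 6}

{\it Part (i).} We may assume $r\le q+2$, so that $\rho=(r-2)/2$. Let $\bar q\in\{q,q+1\}$ satisfy $\bar q<r\le\bar q+1$. The recursion between moments and cumulants says that
\begin{equation}\label{cum}
E\{e_ig(e_i)\}-\sum_{l=1}^{\bar q-1}\frac{K_{l+1}}{l!}Eg^{(l)}(e_i)
\end{equation}
vanishes for every polynomial $g$ of degree less than $\bar q$. Condition on $v_i$ and the other areas, suppose that $\Omega$ occurs, and take $g(x)=f(v_i+x)$. By Lemma 2(b),
$$|g^{(\bar q-1)}(x)-g^{(\bar q-1)}(0)|\le Cm^{1-\bar q/2}\min(1,|x|/\sqrt m)\le Cm^{-\rho}|x|^{r-\bar q}.$$
Subtract from $g$ its Taylor polynomial of degree $\bar q-1$ at zero. For $l<\bar q$, the $l$th derivative of what remains is bounded by $Cm^{-\rho}|x|^{r-1-l}$. So (\ref{cum}) is bounded in absolute value by $Cm^{-\rho}E|e_i|^r$.

If $\bar q=q+1$, the term $l=q$ of (\ref{cum}) is absent from (\ref{high}). Since $q$ is even, Lemma 2(b) shows that its mean is $O(m^{-q/2})$, which is $O(m^{-\rho})$. The contribution of $\Omega^c$ is exponentially small, by (\ref{off}) and the boundedness of the $f^{(l)}$. The bias bound now follows from (\ref{exact}) and $EV_i=0$. Finally, Lemma 2 shows that (\ref{high}) differs from $g_{1i}(\hp)+g_{2i}(\hp)+D_i^2\{U_i(\hp)-V_i\}$ by a variable that tends to zero in mean. Consistency follows as in Result 3.

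{\it Part (ii).} For $h\ge1$ put $\epsilon=\epsilon_1h^{2-r}$, where $\epsilon_1>0$ is fixed with $2^{q-1}\epsilon_1<\min(\psi,D_L)$. Let $\nu$ be the signed measure with mass $\epsilon(-1)^l\binom ql$ at the point $(l-q/2)h$, for $l=0,\dots,q$. Its positive and negative parts $\Pi$ and $\Pi^*$ each have mass $2^{q-1}\epsilon$, and their moments agree up to order $q-1$.

Let $y$ be the sum of independent variables, one for each atom $x$ of $\Pi$. For $x\ne0$ take $x$ times a centered Poisson variable with parameter $\Pi\{x\}/x^2$, and for $x=0$ take a $N(0,\Pi\{0\})$ variable. Define $y^*$ from $\Pi^*$ in the same way. The cumulant of $y$ of order $k+2$ is $\int x^k\Pi(dx)$, so $y$ and $y^*$ have the same first $q$ moments. A centered Poisson variable with parameter $\mu$ has $r$th absolute moment at most $C(\mu+\mu^{r/2})$. Hence $E|y|^r$ and $E|y^*|^r$ are at most $C(1+\epsilon h^{r-2})\le C$. The normal and Poisson identities of Stein (1981) and Chen (1975) give
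$$E\{yg(y)\}=\int_0^1\!\!\int Eg'(y+\omega x)\,\Pi(dx)\,d\omega$$
for smooth $g$ with bounded derivative, and similarly for $y^*$.

Form two models as in the proof of Result 5 from independent copies $y_j$ and $y_j^*$, now taking both $v_j^0$ and $e_j^0$ normal with the remaining variances. All the stated properties hold except possibly the last. By (\ref{exact}) and (\ref{off}), up to sign and an exponentially small term, the MSPEs differ by
\begin{equation}\label{diff}
2E\{(y_i-y_i^*)f(u_i);\Omega\}=2\int_0^1E\Big\{\int f'(u_i+\omega x)\,\nu(dx);\Omega\Big\}d\omega .
\end{equation}
The inner integral is a $q$th difference. It equals $\epsilon(\omega h)^qf^{(q+1)}(\zeta)$ for some $\zeta$ with $|\zeta-u_i|\le qh/2$.

We claim that, if $\psi$ is large and $\eta>0$ is small, then with probability tending to one
\begin{equation}\label{sign}
(-1)^{q/2+1}f^{(q+1)}(z)\ge cm^{-q/2}\qquad\text{for all }|z|\le2\eta\sqrt m .
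\end{equation}
By (\ref{basic}), with probability tending to one, $L\le1$ and $\psi/2\le t(z)\le2\psi$ for all such $z$. By homogeneity, $t^{(q+2)/2}P_{q+1}$ is the value of the polynomial $P_{q+1}$ at the arguments
$$t^{k-1}A_k,\qquad t^{k-1/2}B_k,\qquad t^kd_k,\qquad t^k\tau_k,\qquad t^{-a}/H .$$
The second of these is $O(\eta+m^{-1/2})$. The others are $1+O(t^{-1}+m^{-1})$, because $A_a=\tau_{a-1}$. It therefore suffices to evaluate $P_{q+1}$ with every $B_k=0$ and all other arguments equal to one.

The coefficients of $P_{q+1}$ do not depend on the design, so we may do this in the case $p=0$, $\D=\mathbf 0$ and $\sum_{j\ne i}Y_j^2=n$. With $x=z/\sqrt n$, both methods then give $t=1+x^2$ and $B_1=x/(1+x^2)$, and the required point is $x=0$. The value is $(-1)^{q/2}(q+1)!$. By continuity and (\ref{rec}), this proves (\ref{sign}).

Take $h=1$ if $r\ge q+2$, and $h=2\eta\sqrt m/q$ otherwise. With probability tending to one, $|u_i|\le\eta\sqrt m$ and (\ref{sign}) applies to $\zeta$ for every $\omega$. On the rest of $\Omega$ we have $|f^{(q+1)}|\le Cm^{-q/2}$. So (\ref{diff}) has absolute value at least
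$$c\,\epsilon h^qm^{-q/2}=c\,\epsilon_1h^{q+2-r}m^{-q/2},$$
which is of exact order $m^{-\rho}$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{} Barbour, A.\,D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. {\it Probability Theory and Related Fields} 72, 289--303.
\bibitem{} Chen, L.\,H.\,Y. (1975). Poisson approximation for dependent trials. {\it Annals of Probability} 3, 534--545.
\bibitem{} Chen, S., P. Lahiri and J.\,N.\,K. Rao (2025). Mean squared prediction error estimators of the empirical best linear unbiased predictor of a small area mean under a semi-parametric Fay--Herriot model. {\it Survey Methodology} 51(1). arXiv:2409.16409.
\bibitem{} Das, K., J. Jiang and J.\,N.\,K. Rao (2004). Mean squared error of empirical predictor. {\it Annals of Statistics} 32, 818--840.
\bibitem{} Datta, G.\,S. and P. Lahiri (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statistica Sinica} 10, 613--627.
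\bibitem{} Datta, G.\,S., J.\,N.\,K. Rao and D.\,D. Smith (2005). On measuring the variability of small area estimators under a basic area level model. {\it Biometrika} 92, 183--196.
\bibitem{} Fathi, M., L. Goldstein, G. Reinert and A. Saumard (2022). Relaxing the Gaussian assumption in shrinkage and SURE in high dimension. {\it Annals of Statistics} 50, 2737--2766.
\bibitem{} Fay, R.\,E. and R.\,A. Herriot (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it Journal of the American Statistical Association} 74, 269--277.
\bibitem{} Hall, P. and T. Maiti (2006). Nonparametric estimation of mean-squared prediction error in nested-error regression models. {\it Annals of Statistics} 34, 1733--1750.
\bibitem{} Kubokawa, T., S. Sugasawa, H. Tamae and S. Chaudhuri (2021). General unbiased estimating equations for variance components in linear mixed models. arXiv:2105.07563.
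\bibitem{} Lahiri, P. and J.\,N.\,K. Rao (1995). Robust estimation of mean squared error of small area estimators. {\it Journal of the American Statistical Association} 90, 758--766.
\bibitem{} Prasad, N.\,G.\,N. and J.\,N.\,K. Rao (1990). The estimation of the mean squared error of small-area estimators. {\it Journal of the American Statistical Association} 85, 163--171.
\bibitem{} Rao, J.\,N.\,K. and I. Molina (2015). {\it Small Area Estimation}, 2nd ed. Wiley.
\bibitem{} Rao, J.\,N.\,K. and J.\,S. Rao (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.
\bibitem{} Rao, J.\,N.\,K., S. Rubin-Bleuer and V.\,M. Estevao (2018). Measuring uncertainty associated with model-based small area estimators. {\it Survey Methodology} 44(2).
\bibitem{} Rivest, L.-P. and E. Belmonte (2000). A conditional mean squared error of small area estimators. {\it Survey Methodology} 26, 67--78.
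\bibitem{} Stein, C.\,M. (1981). Estimation of the mean of a multivariate normal distribution. {\it Annals of Statistics} 9, 1135--1151.
\end{thebibliography}

\end{document}
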